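\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{itheorem}{Theorem}[section]
\newtheorem{idefinition}[itheorem]{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
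\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{The pro-\'etale fundamental group of non-noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the pro-\'etale fundamental group of Bhatt and Scholze, with its description of locally constant sheaves and of lisse $\overline{\Q}_\ell$-sheaves, to all connected schemes whose points can locally be joined by chains of specializations and generalizations. We also show that no weaker local condition on the underlying space suffices. For this, we realize every connected spectral space that is not chain-connected by an affine scheme whose pro-\'etale fundamental group misses a finite \'etale double cover.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of covering spaces works only for spaces with enough paths, and the usual way to guarantee these is to assume local path-connectedness. In this paper we identify the corresponding condition for schemes.

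For a scheme $X$, let $\Loc_X$ be the category of locally constant sheaves on $X_\proet$. Let $\Cov_X$ be the category of \emph{geometric coverings}, i.e., of \'etale $X$-schemes that satisfy the valuative criterion of properness. If $X$ is connected and $x$ is a geometric point, put $\pi_1^\proet(X,x):=\Aut(\ev_x)$, where $\ev_x:\Loc_X\to\Set$ is the fibre functor. We study three assertions, of which the last two concern connected $X$:
\begin{enumerate}
\item[(I)] $\Loc_X=\Cov_X$ as categories of sheaves on $X_\proet$.
\item[(II)] $(\Loc_X,\ev_x)$ is a tame infinite Galois category. Thus $\pi_1^\proet(X,x)$ is a Noohi group, and $\Loc_X$ is the category of sets on which it acts continuously.
\item[(III)] The profinite completion of $\pi_1^\proet(X,x)$ is $\pi_1^\et(X,x)$. Continuous homomorphisms from $\pi_1^\proet(X,x)$ to a discrete group $G$ classify $G$-torsors on $X_\et$ trivialized at $x$, as for the group of SGA3. For any algebraic extension $E$ of $\Q_\ell$, lisse $E$-sheaves on $X$ are equivalent to continuous finite-dimensional $E$-representations of $\pi_1^\proet(X,x)$.
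\end{enumerate}
Bhatt and Scholze prove these when the space $|X|$ is locally noetherian \cite[Theorem 1.10]{BS15}. They point out that it is enough for $X$ to have locally finitely many irreducible components \cite[Remarks 7.3.11 and 7.4.12]{BS15}. To our knowledge this hypothesis has not been relaxed since; for instance, it is the one under which $\pi_1^\proet$ is recovered from the condensed homotopy type in \cite{HHL}. Exodromy describes the sheaves on an arbitrary scheme by a condensed category \cite{vD26}, but even (I) fails in general \cite[Example 7.3.12]{BS15}. The right condition turns out to be the following.

\begin{idefinition}
A \emph{chain} of length $n$ in a topological space $T$ is a sequence of points $t_0,\dots,t_n$ in which each $t_{i+1}$ is a specialization or a generalization of $t_i$. The classes of points joined by chains are the \emph{chain components} of $T$. We call $T$ \emph{chain-connected} if it has exactly one chain component, and \emph{locally chain-connected} if the chain components of every open subspace are open.
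\end{idefinition}

This puts no bound on the number of irreducible components. For example, the spectrum of $k[x_1,y_1,x_2,y_2,\dots]/(x_1y_1,x_2y_2,\dots)$ is locally chain-connected, although each non-empty open subset has uncountably many irreducible components. Our main theorem says that the condition is sufficient, and that it cannot be improved.

\begin{itheorem}\label{thm:main}
For the underlying space $T$ of a scheme, the following are equivalent.
\begin{enumerate}
\item $T$ is locally chain-connected.
\item Every scheme $X$ homeomorphic to an open subset of $T$ satisfies {\rm(I)}, and, if it is connected, satisfies {\rm(II)} and {\rm(III)} at each geometric point.
\item Every such $X$ satisfies {\rm(I)}, and, if it is connected, $\pi_1^\proet(X,x)\to\pi_1^\et(X,x)$ has dense image for each geometric point $x$.
\end{enumerate}
\end{itheorem}

The necessity of (1) comes from a global statement.

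\begin{itheorem}\label{thm:bad}
Let $T$ be a connected spectral space that is not chain-connected, and let $t\in T$. There are an affine $\Q$-scheme $X'$ with $|X'|\cong T$ and a connected finite \'etale double cover $\widetilde X\to X'$ such that, for any geometric point $x$ over $t$, the group $\pi_1^\proet(X',x)$ acts trivially on $\widetilde X_x$.
\end{itheorem}

Assertion (I) is less sensitive to the scheme structure. Its local validity can be decided for each individual scheme, by a slightly weaker condition.

\begin{idefinition}
A subset of a topological space is \emph{saturated} if it is a union of chain components. A space $T$ is \emph{firm} if, for every open $U\subset T$, every saturated open subset of the space $U$ is closed in $U$.
\end{idefinition}

\begin{itheorem}\label{thm:firm}
For a scheme $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is firm.
\item $\Loc_U=\Cov_U$ for every \'etale $X$-scheme $U$.
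\item $\Loc_U=\Cov_U$ for every open $U\subset X$.
\item $X$ is locally connected, and $(\Loc_U,\ev_u)$ is an infinite Galois category for every connected open $U\subset X$ and every geometric point $u$ of $U$.
\end{enumerate}
If every affine open of $X$ has countably many irreducible components, these hold exactly when $X$ is locally chain-connected.
\end{itheorem}

Together, Theorems \ref{thm:bad} and \ref{thm:firm} show that non-tame infinite Galois categories, which appear in \cite[Example 7.2.3]{BS15} as an abstract pathology, do arise from schemes; see Example \ref{ex:nontame}. Theorem \ref{thm:main} settles the question for topological hypotheses that pass to open subsets. We do not determine the best non-local hypothesis on a connected spectral space. Chain-connectedness is necessary by Theorem \ref{thm:bad}, and a uniform bound on the length of the chains is sufficient by Proposition \ref{prop:diameter}.

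The positive results follow the plan of \cite[\S7]{BS15}: coverings are trivialized on w-contractible schemes, and chains supply elements of the fundamental group. The noetherian arguments there are replaced by three facts. Firmness is inherited by \'etale schemes, connected coverings of a firm affine scheme are countable unions of affines, and a Baire category argument then produces enough chains. Analogous theories built on continuous paths exist for topological spaces \cite{Bra12,Kle} and for rigid spaces \cite{ALY23}.

The difficulty in Theorem \ref{thm:bad} is that an isomorphism of fibre functors need not come from a chain. We put on $T$ a scheme structure that has many coverings coming from graphs. An isomorphism of fibre functors then determines a linearly ordered word in the edges, much as for the Hawaiian earring \cite{CC00}. If this word is infinite, we construct from it a covering in which transport along the word escapes to infinity. The scheme structure is a variant of known proofs of Hochster's theorem. The indeterminates and valuations come from \cite{Hoc69}, and the induction through fibre products of rings goes back to \cite{Lew73}; a functorial form of the latter is given in \cite{Sch26}.

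Section \ref{sec:top} contains the topology that we need. Section \ref{sec:loc} proves Theorem \ref{thm:firm}, and Section \ref{sec:pi} establishes (II) and (III). Section \ref{sec:bad} proves Theorem \ref{thm:bad} and completes the proof of Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Conventions.} We use the terminology of \cite{BS15}. A scheme is \emph{$\sigma$-compact} if it is a countable union of quasi-compact subsets, and \emph{strictly local} if it is the spectrum of a strictly henselian local ring. Countable sets may be finite. We regard \'etale sheaves both as pro-\'etale sheaves and as \'etale algebraic spaces. An \'etale sheaf is separated exactly when any two of its local sections agree on a closed set, and it is then a scheme \cite[Tag 0417]{Sta}. The field $E$ carries the colimit topology of its finite subextensions.

\section{Chains of specializations}\label{sec:top}

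This section compares the two conditions defined in the introduction, and shows that the weaker one is stable under \'etale maps.

\subsection{Firm spaces}

An open subset is saturated as soon as it is stable under specialization. Both firmness and local chain-connectedness pass to open subspaces and can be checked on an open cover. They are related as follows:

\begin{lemma}\label{lem:implications}
A scheme with locally finitely many irreducible components is locally chain-connected. A locally chain-connected space is firm. A firm space is locally connected.
\end{lemma}

\begin{proof}
Chain components of a scheme are unions of irreducible components. If there are finitely many of the latter, the former are therefore closed and open. The second claim holds because the complement of a saturated set is saturated. For the third, let $U$ be open in a firm space. Any union of clopen subsets of $U$ is saturated and open, hence clopen. So any intersection of clopen subsets is clopen. Each point of $U$ thus lies in a smallest clopen subset, which is connected.
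\end{proof}

\begin{example}
Let $X$ be the spectrum of a polynomial ring over a field, in any set of variables, modulo an ideal generated by monomials. Then $X$ is locally chain-connected. Indeed, given a function $f$, let $r:X\to X_0\subset X$ be the retraction that sets to zero all variables not occurring in $f$. The irreducible components of $X$ are coordinate subspaces, and so are preserved by $r$. Hence $t$ and $r(t)$ have a common generalization for each $t\in D(f)$. The preimages under $r$ of the connected components of the noetherian scheme $D(f)\cap X_0$ are therefore open and chain-connected.
\end{example}

\begin{example}\label{ex:product}
Let $I_n=\{0,\dots,2n\}$ be the finite space in which each odd $j$ specializes to $j\pm1$, and let $T=\prod_{n\ge1}I_n$. This spectral space has a basis of open sets $U=U_0\times\prod_{n>N}I_n$ with $U_0$ connected. Two points of $U$ that differ in finitely many coordinates are joined by a chain in $U$. So every chain component of $U$ is dense, and the only non-empty saturated open subset of $U$ is $U$. Thus $T$ is firm and connected. It is not chain-connected, since no chain joins $(0)_n$ to $(2n)_n$.
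\end{example}

The behaviour of Example \ref{ex:product} requires uncountably many chain components:

\begin{lemma}\label{lem:baire}
Let $Y$ be a firm, quasi-separated, $\sigma$-compact scheme with countably many chain components. Then these are open.
\end{lemma}

\begin{proof}
Write $Y$ as an increasing union of quasi-compact opens $Y_m$. In the spectral space $Y_m$, the generalizations of a pro-constructible set form a pro-constructible set, and its specializations form a closed set. Start from a point and apply these two operations alternately, for varying $m$. This shows that each chain component of $Y$ meets each $Y_m$ in a countable union of closed subsets of $Y_m$.

Let $N\subset Y$ be the closed set of points that are not interior to their chain component, and suppose that $N\cap Y_m\ne\emptyset$. Spectral spaces are Baire spaces, because a decreasing sequence of non-empty quasi-compact opens has non-empty intersection. Applying this to $N\cap Y_m$, we find an open $U\subset Y$ and a chain component $C$ of $Y$ with $\emptyset\ne U\cap N\subset C$. The set $U\setminus C$ is saturated in $U$, and it is open since it misses $N$. By firmness, $U\cap C$ is open. Hence $U\cap C$ misses $N$, a contradiction.
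\end{proof}

\subsection{\'Etale maps}

The next result lets us apply firmness to coverings and their fibre products:

\begin{proposition}\label{prop:etale}
If $f:Y\to X$ is \'etale and $X$ is firm, then $Y$ is firm.
\end{proposition}

\begin{proof}
Open subschemes of $Y$ are \'etale over $X$, so it is enough to show that a saturated open $V\subset Y$ is closed. We may take $X$ and $Y$ affine. Let $X_k\subset X$ be the quasi-compact open subset over which the geometric fibres have at least $k$ points. It is empty for large $k$, and $f$ is finite \'etale over $X_k\setminus X_{k+1}$. We show by descending induction on $k$ that $V\cap f^{-1}X_k$ is closed in $f^{-1}X_k$. For the inductive step, replace $X$ by $X_k$, and put $Z=X\setminus X_{k+1}$ and $M=\overline{X_{k+1}}$.

By induction, $f^{-1}X_{k+1}$ is the disjoint union of quasi-compact opens $V'\subset V$ and $V''\subset Y\setminus V$. As $f$ is open, $f^{-1}M=\overline{V'}\cup\overline{V''}$. The set $\overline{V'}$ consists of specializations of points of $V'$, so it lies in $V$, whereas $\overline{V''}$ misses $V$. Thus $V\cap f^{-1}M$ is clopen in $f^{-1}M$.

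For $z\in Z$, let $d(z)$ be the number of points in the geometric fibre of $V$ over $z$. Since $f$ is finite \'etale over $Z$, the function $d$ is lower semicontinuous, is unchanged under specialization, and is locally constant on $Z\cap M$. Fix $z\in Z$. Choose an open neighbourhood $U$ of $z$ in $X$ such that $d\ge d(z)$ on $U\cap Z$, with equality on $U\cap Z\cap M$. The set
\[
D=\{z'\in U\cap Z\mid d(z')>d(z)\}
\]
is open in $Z$ and lies in $X\setminus M\subset Z$, so it is open in $U$. It is stable under specialization in $U$, since $Z$ is closed. So $D$ is closed in $U$, and $d$ is constant near $z$. An open subscheme of a finite \'etale $Z$-scheme whose fibre cardinality is locally constant is closed. Hence $V\cap f^{-1}Z$ is closed. As $X=M\cup Z$, so is $V$.
\end{proof}

\section{Locally constant sheaves}\label{sec:loc}

We first give a criterion for a geometric covering of an arbitrary scheme to be locally constant, and then apply it to firm schemes.

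\subsection{Coverings of arbitrary schemes}

Call an \'etale sheaf on $X$ \emph{weakly constant} if its pullback to every strictly local $X$-scheme is constant. Such sheaves are closed under colimits and finite limits. The first two lemmas are essentially contained in \cite[\S7.3]{BS15}; we prove them because we assume no finiteness.

\begin{lemma}\label{lem:cov}
Let $X$ be any scheme.
\begin{enumerate}
\item An \'etale $X$-scheme $Y$ is a geometric covering if and only if it is weakly constant.
\item Every object of $\Loc_X$ is a separated geometric covering.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be a geometric covering of a strictly local scheme $S$. Each point of the closed fibre lies on a unique section, and sections are open immersions. Given $y\in Y$, choose a valuation ring $R$ of $\kappa(y)$ dominating the image of $\calO(S)$. The lifts $\Spec R\to Y$ extending $y$ correspond bijectively to the sections through $y$. So $y$ lies on exactly one section, and $Y$ is constant.

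Conversely, let $Y$ be weakly constant, and let $R$ be a valuation ring over $X$ with fraction field $K$. A $K$-point of $Y$ extends uniquely over the valuation ring $R^{sh}$. This extension lands in an affine open of $Y$, and is defined over $R$ because $R^{sh}\cap K=R$.

(2) A locally constant sheaf is an \'etale sheaf by \cite[Lemma 5.1.4]{BS15}. It is separated by fpqc descent, and weakly constant because pro-\'etale covers of strictly local schemes split.
\end{proof}

In particular, chains in $X$ lift to any geometric covering, with prescribed starting point. The image of a geometric covering is therefore saturated and open.

Every qcqs scheme has a pro-\'etale cover by a w-contractible affine scheme $W$. The connected components of such a $W$ are strictly local, and $\pi_0(W)$ is extremally disconnected \cite[Theorems 1.5 and 1.8]{BS15}.

\begin{lemma}\label{lem:pi0}
Let $W$ be an affine scheme with strictly local connected components, and let $q:W\to\pi_0(W)$ be the projection. Then $q^*$ identifies sheaves on the space $\pi_0(W)$ with weakly constant sheaves on $W$.
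\end{lemma}

\begin{proof}
A component $W_\omega$ is the limit of its clopen neighbourhoods, so $(q_*F)_\omega=\Gamma(W_\omega,F)$ for any \'etale sheaf $F$. Hence the unit of the adjunction is bijective on stalks, and so is the counit for weakly constant $F$.
\end{proof}

A countability hypothesis is all that is needed to make such sheaves constant:

\begin{lemma}\label{lem:sigma}
Let $Y$ be a separated geometric covering of a qcqs scheme $X$, and let $W\to X$ be a w-contractible affine cover.
\begin{enumerate}
\item Every point of $Y$ lies in a $\sigma$-compact saturated open subset.
\item If $Y$ is $\sigma$-compact and all its geometric fibres have the same cardinality, then $Y_W$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y_W=q^*\calE$. Then $Y_W$ is covered by sections over clopen subsets of $W$, and these are clopen in $Y_W$ by separatedness.

(1) Let $V\subset Y$ be a quasi-compact open. Then $V_W$ lies in a finite union $C$ of such sections. By going down for $Y_W\to Y$, all specializations of points of $V$ lie in the image of $C$, and hence in a quasi-compact open $V'$. The union of $V\subset V'\subset V''\subset\cdots$ is saturated.

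(2) Countably many such sections cover $Y_W$. Removing from each one its intersection with the earlier ones, we get $\calE=\bigsqcup_{i\in\N}A_i$ with $A_i\subset\pi_0(W)$ clopen. Let $\kappa\le\aleph_0$ be the cardinality of the fibres. The map sending $\omega\in A_i$ to
\[
\bigl(\omega,\ \#\{j<i\mid\omega\in A_j\}\bigr)
\]
is a bijective local homeomorphism $\calE\to\pi_0(W)\times\{j\in\N\mid j<\kappa\}$.
\end{proof}

\subsection{Coverings of firm schemes}

We can now prove (I):

\begin{proposition}\label{prop:loccov}
On a firm scheme $X$, every weakly constant sheaf is locally constant. In particular, $\Loc_X=\Cov_X$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:implications}, we may assume that $X$ is affine and connected. Let $Y$ be weakly constant. Two sections of $Y$ over an \'etale $X$-scheme agree on a saturated open subset, which is closed by Proposition \ref{prop:etale}. So $Y$ is a separated geometric covering. It is firm, and hence is the disjoint union of its connected components. It suffices to show that each of these becomes constant on a fixed w-contractible affine cover, so assume $Y$ connected. By firmness and Lemma \ref{lem:sigma}(1), $Y$ is $\sigma$-compact, so its fibres are countable.

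The complement of the diagonals in the $k$-fold fibre power of $Y$ is a geometric covering. Its image, the locus where the geometric fibres of $Y$ have at least $k$ points, is saturated and open, hence empty or all of $X$. So all geometric fibres have the same cardinality, and Lemma \ref{lem:sigma}(2) applies.
\end{proof}

We recall the notions of \cite[\S7.2]{BS15}. An \emph{infinite Galois category} is a category with colimits and finite limits, together with a faithful and conservative functor $F$ to sets that preserves them. One requires each object to be a coproduct of connected objects, and a set of connected objects to generate under colimits. The group $\Aut(F)$ is then a Noohi group. The category is \emph{tame} if $\Aut(F)$ acts transitively on $F(Y)$ for all connected $Y$, and in that case it is equivalent to $\Aut(F)\text{-}\Set$ \cite[Theorem 7.2.5]{BS15}.

\begin{proposition}\label{prop:galois}
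If $X$ is firm and connected, then $(\Loc_X,\ev_x)$ is an infinite Galois category. Its connected objects are the coverings that are connected as schemes.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:loccov}, $\Loc_X$ is closed under colimits and finite limits of \'etale sheaves, and $\ev_x$ preserves these. The subobjects of a covering are its saturated open subsets, that is, its clopen subsets. As coverings are locally connected, each is a coproduct of connected objects.

A non-empty covering surjects onto $X$. So a map of coverings that is surjective on $\ev_x$ is surjective, since the complement of its image is a covering. Applying this to a map and to its diagonal shows that $\ev_x$ is conservative. It is then faithful, as it preserves equalizers.

It remains to bound the size of a connected covering $Y$. Cover $X$ by connected affine opens $U_i$, $i\in I$, and let $\lambda$ be an infinite cardinal bounding $I$ and the set of points of $X$. Each component of each $Y_{U_i}$ is $\sigma$-compact. So it has at most $\lambda$ points, and meets at most $\lambda$ other such components. By connectedness, $Y$ is a union of at most $\lambda$ affine schemes, each \'etale over some $U_i$. Thus the connected objects form a set up to isomorphism.
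\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:firm}]
Lemma \ref{lem:implications} and Propositions \ref{prop:etale}, \ref{prop:loccov} and \ref{prop:galois} show that (1) implies (2) and (4). Clearly (2) implies (3). A saturated open $V\subset U$ is a geometric covering of $U$, and it is closed if it is locally constant. So (3) implies (1).

Assume (4). For (1), it suffices to show that a connected affine open $U$ has no saturated open subset $V\ne\emptyset,U$. If it had one, we could take it $\sigma$-compact by Lemma \ref{lem:sigma}(1). Then
\[
V\sqcup(U\times\N)\longrightarrow U\sqcup(U\times\N)
\]
is a map in $\Loc_U$ by Lemma \ref{lem:sigma}(2). It is bijective on the fibre at a geometric point of $V$, but is not an isomorphism. This contradicts conservativity.

The final assertion follows from Lemma \ref{lem:implications}, and from Lemma \ref{lem:baire} applied to the affine opens of $X$.
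\end{proof}

\section{The fundamental group}\label{sec:pi}

Throughout this section, $X$ is connected and $x$ is a geometric point. We prove the following statement, which applies in particular when $X$ is locally chain-connected.

\subsection{Tameness}

\begin{theorem}\label{thm:positive}
If $X$ is firm and is covered by chain-connected qcqs opens, then {\rm(I)}, {\rm(II)} and {\rm(III)} hold.
\end{theorem}

Assertion (I) is Proposition \ref{prop:loccov}. We treat (II) here, and (III) in \S\ref{ss:torsors}.

\begin{proof}[Proof of {\rm(II)}]
Let $Y$ be a connected covering. We first show that $Y$ is chain-connected. Let $U\subset X$ be a chain-connected qcqs open, and let $Y'$ be a connected component of $Y_U$. It is firm and quasi-separated, and it is $\sigma$-compact by Lemma \ref{lem:sigma}(1). Since chains lift, each chain component of $Y'$ meets the fibre over a fixed point of $U$, which is countable. By Lemma \ref{lem:baire}, $Y'$ is chain-connected. So the chain components of $Y$ are open, and there is only one.

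We conclude as in \cite[Lemma 7.4.1]{BS15}. If a geometric point $y'$ of $Y$ lies over a generalization of the image of another one $y''$, then, after enlarging their fields, both factor through one strictly local $Y$-scheme. All coverings of $X$ are constant on that scheme. This gives an isomorphism between the fibre functors of $\Loc_X$ at the images of $y'$ and $y''$, and it carries $y'$ to $y''$. Composing such isomorphisms along a chain, we see that $\Aut(\ev_x)$ is transitive on $Y_x$.
\end{proof}

\subsection{Torsors and lisse sheaves}\label{ss:torsors}

Let $G$ be a Noohi group, so that $G=\Aut(F_G)$ for the forgetful functor $F_G:G\text{-}\Set\to\Set$. Discrete groups and the groups $\GL_n(E)$ are examples \cite[Examples 7.1.6 and 7.1.7]{BS15}. By a $G$-torsor we mean a torsor on $X_\proet$ under the sheaf of continuous maps to $G$. A torsor $P$ defines a functor
\[
\Phi_P:G\text{-}\Set\to\Loc_X,\qquad S\mapsto P\times^G\underline S .
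\]
Call a functor \emph{locally trivial} if it is pro-\'etale locally isomorphic to $S\mapsto\underline S$.

\begin{lemma}\label{lem:twist}
The construction $P\mapsto\Phi_P$ is an equivalence from the groupoid of $G$-torsors to the groupoid of locally trivial functors.
\end{lemma}

\begin{proof}
By descent, it suffices to compare the automorphisms of the two trivial objects over $U\in X_\proet$. An automorphism of $S\mapsto\underline S$ is a family of elements $g(u)\in\Aut(F_G)=G$, for $u\in U$, such that $u\mapsto g(u)s$ is locally constant for every element $s$ of every $G$-set. Open subgroups form a basis of neighbourhoods of $1$, so this says exactly that $g$ is continuous.
\end{proof}

The group $\GL_n(\overline{\Q}_\ell)$ has no compact open subgroup. We use the following substitute:

\begin{lemma}\label{lem:subgroups}
Let $G$ be discrete or $\GL_n(E)$. There is an open subgroup $K\subset G$ with arbitrarily small open subgroups $H\subset K$ of the following kind: $K$ is the union of subgroups $H=H_0\subset H_1\subset\cdots$ with $[H_m:H]<\infty$.
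\end{lemma}

\begin{proof}
For discrete $G$, take $K=1$. Otherwise take $K=\GL_n(\calO_E)$, and write $\calO_E$ as an increasing union of rings of integers $\calO_i$, $i\ge1$, of finite extensions of $\Q_\ell$. For an increasing sequence of positive integers $f_i$, put $\fra=\sum_i\ell^{f_i}\calO_i$ and $H=1+M_n(\fra)$. Each partial sum of $\fra$ is compact and closed under multiplication, so $H$ is an open subgroup. By compactness, the $f_i$ can be chosen one at a time so that $H$ lies in a given open neighbourhood of $1$. For $m\ge1$, the ring $\calO_m+\fra$ has the ideal $\sum_{i\ge m}\ell^{f_i}\calO_i\subset\fra$, which is of finite index. So $H_m=\GL_n(\calO_m+\fra)$ works.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $X$ be firm, and let $G$ be discrete or $\GL_n(E)$. Any functor $\Phi:G\text{-}\Set\to\Loc_X$ with $\ev_x\circ\Phi\cong F_G$ is locally trivial.
\end{lemma}

\begin{proof}
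By Proposition \ref{prop:galois}, $\Phi$ preserves colimits and finite limits. With $K$ as in Lemma \ref{lem:subgroups}, the scheme $\Phi(G/K)$ is therefore a locally connected \'etale cover of $X$. Let $Z$ be a connected affine open of it. We claim that $\Phi(S)\times_XZ$ is a disjoint union of finite \'etale $Z$-schemes, for every $G$-set $S$.

Each orbit in $S\times G/K$ is a quotient, over $G/K$, of some $G/H$ with $H$ as in Lemma \ref{lem:subgroups}. Put
\[
Z_m=\Phi(G/H_m)\times_{\Phi(G/K)}Z .
\]
The image of a finite \'etale $Z$-scheme in a separated \'etale one is clopen and finite \'etale. So it is enough to show that $Z_0$ is covered by finite \'etale open subschemes. The sheaves $Z_m$ have colimit $Z$. Moreover, $Z_0\to Z_m$ is finite \'etale, because $G/H\to G/H_m$ has finite fibres and splits over $G/N$, where $N$ is the normal core of $H$ in $H_m$. Any point of $Z_0$ lies in a quasi-compact open $V$ that surjects onto $Z$. As $V\times_ZV$ is quasi-compact, its two maps to $Z_m$ agree for large $m$. Then $V\to Z_m$ descends to a section $Z\to Z_m$. The preimage of this section in $Z_0$ is open, is finite \'etale over $Z$, and contains $V$. This proves the claim.

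On the universal pro-finite \'etale cover of $Z$, which is connected, every $\Phi(S)$ is now constant. There $\Phi$ is isomorphic to $S\mapsto\underline{\Phi(S)_z}$, for any geometric point $z$ of $Z$. In particular, the isomorphism class of the functor $\ev_z\circ\Phi$ is locally constant on $X$. So it is that of $F_G$ everywhere, and $\Phi$ is locally trivial.
\end{proof}

\begin{proof}[Proof of {\rm(III)}]
Put $\pi=\pi_1^\proet(X,x)$, and let $G$ be discrete or $\GL_n(E)$. By Lemmas \ref{lem:twist} and \ref{lem:trivial}, $G$-torsors trivialized at $x$ are equivalent to functors $\Phi$ equipped with an isomorphism $\ev_x\circ\Phi\cong F_G$. By (II), these are the lifts of $F_G$ to $\pi\text{-}\Set$, that is, the continuous homomorphisms $\pi\to\Aut(F_G)=G$. This correspondence is functorial in $G$, and changing the trivialization conjugates the homomorphism. Torsors under a discrete group are \'etale sheaves by Lemma \ref{lem:cov}(2). This gives the assertion on discrete groups, and the case of finite groups gives the profinite completion.

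For $G=\GL_n(E)$, we find that $L\mapsto L_x$ is an equivalence from the groupoid of lisse $E$-sheaves to the groupoid of continuous representations, compatible with direct sums. To pass to all morphisms, attach to $f:L\to L'$ the automorphism $u(f)=\bigl(\begin{smallmatrix}1&0\\ f&1\end{smallmatrix}\bigr)$ of $L\oplus L'$. Since $u(f)_x$ is equivariant and determines $u(f)$, the map $f_x$ is equivariant and determines $f$. Conversely, if $\varphi:L_x\to L'_x$ is equivariant, then $u(\varphi)$ lifts to an automorphism of $L\oplus L'$, whose component $L\to L'$ has stalk $\varphi$.
\end{proof}

\subsection{Chains of bounded length}

We add a non-local criterion, which is not needed for the theorems of the introduction. It covers the spectra of all local rings. The argument is close to the description of $\pi_0$ of the condensed homotopy type by specializations in \cite{HHL}.

\begin{proposition}\label{prop:diameter}
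Suppose that $X$ is qcqs, and that for some $n$ any two points of $X$ are joined by a chain of length $n$. Then {\rm(I)}, {\rm(II)} and {\rm(III)} hold.
\end{proposition}

\begin{proof}
Let $W\to X$ be a w-contractible affine cover, and put $\Omega=\pi_0(W)$. For each $\omega\in\Omega$, a chain yields a diagram of $X$-schemes
\[
W\leftarrow\Spec R_{\omega,0}\to\Spec R_{\omega,1}\leftarrow\cdots\leftarrow\Spec R_{\omega,2n}\to x,
\]
in which the rings are strictly henselian and the first map lands in the component $\omega$. A qcqs scheme satisfies $X(\prod_iA_i)=\prod_iX(A_i)$ \cite[Theorem 1.3]{Bha16}, so we get a similar diagram for the rings $R_j=\prod_\omega R_{\omega,j}$. Each $\pi_0(\Spec R_j)$ is the Stone--\v Cech compactification $\beta\Omega$ of the discrete set $\Omega$. The components are spectra of ultraproducts, and so are strictly local. Let $F$ be weakly constant. By Lemma \ref{lem:pi0}, the sheaf on $\Omega$ corresponding to $F|_W$ pulls back to $\underline{F_x}$ on $\beta\Omega$. As $\Omega$ is extremally disconnected, $\beta\Omega\to\Omega$ has a section. We obtain an isomorphism $F|_W\cong\underline{F_x}$, natural in $F$.

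This proves (I), and shows that $\ev_x$ is faithful and conservative. At each geometric point of $W\times_XW$, the descent datum of $F|_W$ is given by an element of $\Aut(\ev_x)$. So the decomposition of $F_x$ into orbits descends to a decomposition of $F$ into connected objects. These are $\sigma$-compact by Lemma \ref{lem:sigma}(1), and (II) follows. Finally, any $\Phi$ with $\ev_x\circ\Phi\cong F_G$ is trivial on $W$, so the proof of (III) given above applies.
\end{proof}

\section{Schemes without enough paths}\label{sec:bad}

Fix a connected spectral space $T$. In \S\ref{ss:graphs} we realize $T$ by an affine scheme $X$ that has many coverings coming from graphs. In \S\ref{ss:escape} we show that its fibre functors separate chain components, and in \S\ref{ss:pinch} we deduce Theorem \ref{thm:bad}.

\subsection{Schemes attached to graphs}\label{ss:graphs}

We use the following facts on fibre products of rings; see \cite[Th\'eor\`emes 2.2 and 5.1]{Fer03} and \cite[Tags 0B7J and 08KQ]{Sta}.

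\begin{theorem}\label{thm:ferrand}
Let $A\to C$ be a surjection of rings, let $D\to C$ be any ring map, and put $B=A\times_CD$.
\begin{enumerate}
\item The space $\Spec B$ is the pushout of $\Spec A$ and $\Spec D$ along $\Spec C$. The map $\Spec A\setminus\Spec C\to\Spec B\setminus\Spec D$ is an isomorphism of schemes.
\item Let $A'$ and $D'$ be \'etale algebras over $A$ and $D$, with the same base change $C'$ to $C$. Then $A'\times_{C'}D'$ is \'etale over $B$, and its base changes to $A$ and $D$ are $A'$ and $D'$.
\end{enumerate}
\end{theorem}

Let $\calL$ be a finite lattice of quasi-compact opens of $T$, containing $\emptyset$ and $T$. Let $P$ be the finite $T_0$ image of $T$ whose opens are the members of $\calL$. We call such a $P$ a \emph{level}; the levels form a cofiltered system with limit $T$. Let $\Gamma=\Gamma_P$ be the directed graph with vertex set $P$ and an edge $p\to q$ whenever $q\ne p$ is a specialization of $p$. It is connected, because $T$ is.

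Take an indeterminate $s_U$ for each quasi-compact open $U\subset T$, and for $p\in P$ put
\[
K_p=\Q(i)\bigl(s_U\mid U\in\calL,\ p\in U\bigr),\qquad i^2=-1.
\]
For an edge $p\to q$, the field $K_p$ is the field of rational functions over $K_q$ in the $s_U$ with $p\in U$ and $q\notin U$. Let $v_{pq}$ be its discrete valuation given by the order of vanishing at the origin. Write $\calO_{pq}\supset K_q$ for the valuation ring and $\kappa_{pq}$ for the residue field. For fixed $p$ these valuations are pairwise inequivalent, since $v_{pq}(s_U)=0$ exactly when $q\in U$.

\begin{definition}
A map of directed graphs $Q\to\Gamma$ is \emph{\'etale} if, at each vertex of $Q$, it is bijective on incoming edges and injective on outgoing edges. Write $Q_p$ for the set of vertices over $p$. If $Q$ is finite, let
\[
B(Q)\subset\prod_{p\in P}\ \prod_{a\in Q_p}K_p
\]
be the ring of families $(g_a)$ with $v_{pq}(g_a-g_b)>0$ for every edge $a\to b$ of $Q$, where $p\to q$ is the image of that edge. Put $X_P=\Spec B(\Gamma)$.
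\end{definition}

Every covering graph of $\Gamma$ is \'etale. The name is justified by:

\begin{lemma}\label{lem:graph}
The projections $B(\Gamma)\to K_p$ identify $|X_P|$ with $P$, and the residue field at $p$ with $K_p$. If $Q\to\Gamma$ is \'etale and $Q$ is finite, then $B(Q)$ is \'etale over $B(\Gamma)$, and $B(Q)\otimes_{B(\Gamma)}K_p=\prod_{a\in Q_p}K_p$.
\end{lemma}

\begin{proof}
The definitions and the statement make sense for any closed subset of $P$, with the same fields and valuations. We induct on its cardinality, and keep the name $P$ for it. Let $p$ be a point with no proper generalization, and let $\Gamma'$ and $Q'$ be the restrictions of $\Gamma$ and $Q$ to $P\setminus\{p\}$. For $a\in Q_p$, let $J_a$ be the set of $q$ such that $p\to q$ lifts to an edge leaving $a$. Put
\[
A(Q)=\prod_{a\in Q_p}\ \bigcap_{q\in J_a}\calO_{pq},\qquad C(Q)=\prod_{a\in Q_p}\ \prod_{q\in J_a}\kappa_{pq},
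\]
where the empty intersection is $K_p$. By weak approximation $A(Q)\to C(Q)$ is surjective, and by definition
\[
B(Q)=A(Q)\times_{C(Q)}B(Q').
\]
The ring $A(\Gamma)$ is a semilocal principal ideal domain, and $\Spec A(\Gamma)\setminus\Spec C(\Gamma)=\Spec K_p$. By Theorem \ref{thm:ferrand}(1), $X_P$ is obtained from $\Spec B(\Gamma')$ by adding one point, with residue field $K_p$ and with the same specializations as $p$. This proves the first claim.

Each factor of $A(Q)$ is a localization of $A(\Gamma)$ at one element. So $A(Q)$ is \'etale over $A(\Gamma)$, and its base change to $C(\Gamma)$ is $C(Q)$. By induction $B(Q')$ is \'etale over $B(\Gamma')$, with base change $\prod_{p\to q}\prod_{b\in Q_q}\kappa_{pq}$ to $C(\Gamma)$. This is again $C(Q)$, since each $b\in Q_q$ receives exactly one edge over $p\to q$. Theorem \ref{thm:ferrand}(2) gives the second claim.
\end{proof}

\begin{construction}
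An \'etale graph $Q\to\Gamma$ is the directed union of its finite subgraphs $Q_0$ that are \'etale over $\Gamma$. By Lemma \ref{lem:graph}, the transition maps between the schemes $\Spec B(Q_0)$ are open immersions. Their union $Y(Q)$ is a separated \'etale $X_P$-scheme with fibre $Q_p\times\Spec K_p$ over $p$. Looking at fibres, we see that the functor $Q\mapsto Y(Q)$ commutes with products over $\Gamma$, disjoint unions, and restriction to open subsets of $P$.

If $Q$ is a covering graph, then $Y(Q)$ is \'etale locally constant. Indeed, the directed paths in $\Gamma$ ending at a vertex $q$ form a finite tree $R_q$, which is \'etale over $\Gamma$ via the starting point. The pullback of $Q$ to this tree is trivial. So $Y(Q)$ is constant on the \'etale neighbourhood $Y(R_q)$ of $q$.

A map of levels $\rho:P'\to P$ sends each edge to an edge or to a vertex. The valuation $v_{p'q'}$ restricts on $K_{\rho(p')}$ to $v_{\rho(p')\rho(q')}$ in the first case, and to the trivial valuation in the second. Let $\rho^*Q$ be the graph over $\Gamma_{P'}$ with vertices $(p',a)$ for $a\in Q_{\rho(p')}$, and with an edge $(p',a)\to(q',b)$ when $p'\to q'$ is an edge and either $a=b$ or $a\to b$ is an edge. It is \'etale, and it is a covering if $Q$ is. Pullback of families defines a map $X_{P'}\to X_P$ inducing $\rho$. It also defines a map $Y(\rho^*Q)\to Y(Q)\times_{X_P}X_{P'}$, which is bijective on geometric fibres and hence an isomorphism.

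Put $X=\lim_PX_P$. This is an affine $\Q(i)$-scheme with $|X|=T$, and its residue field at $t$ is $K_t=\Q(i)(s_U\mid t\in U)$. From now on, $Y(Q)$ denotes the pullback to $X$; it is unchanged when $Q$ is replaced by $\rho^*Q$.
\end{construction}

\subsection{Non-isomorphic fibre functors}\label{ss:escape}

Fix a geometric point $x$ of $X$ and a point $z\in X$. Let $\calK$ be the category of separated $\sigma$-compact geometric coverings $Y$ of $X$ whose geometric fibres all have the same cardinality, and whose fibre over $z$ is a disjoint union of copies of $\Spec K_z$. Write $Y_z$ for the set of these copies. The category $\calK$ contains $Y(Q)$ for every countable covering graph $Q$ at every level. The heart of the argument is:

\begin{proposition}\label{prop:escape}
If $z$ is not in the chain component of $x$, then the functors $Y\mapsto Y_x$ and $Y\mapsto Y_z$ on $\calK$ are not isomorphic.
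\end{proposition}

\begin{proof}
Suppose that $\alpha_Y:Y_x\to Y_z$ is a natural bijection. We construct a covering on which $\alpha$ cannot be defined. Walks and distances in a graph ignore the directions of the edges.

\emph{Step 1: the walks determined by $\alpha$.} For fixed $n$, the chains of length $n$ between the images of $x$ and $z$ at the various levels form a cofiltered system of finite sets. Its limit is the set of such chains in $T$, which is empty. Hence there is a tower of levels $P_1\leftarrow P_2\leftarrow\cdots$ such that $x$ and $z$ have distance at least $n$ in $\Gamma_n:=\Gamma_{P_n}$.

Let the tree $\Theta_n$ be the universal cover of $\Gamma_n$. Choose a vertex $x_n$ over $x$, and put $z_n=\alpha_{Y(\Theta_n)}(x_n)$. Let $w_n$ be the geodesic from $x_n$ to $z_n$. If $Q$ is a countable covering graph of $\Gamma_n$, naturality for the maps $\Theta_n\to Q$ shows that $\alpha_{Y(Q)}$ is transport along $w_n$. There is a unique map $\Theta_{n+1}\to\Theta_n$ over $\Gamma_{n+1}\to\Gamma_n$ sending $x_{n+1}$ to $x_n$. By naturality, it sends $z_{n+1}$ to $z_n$.

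\emph{Step 2: a monotone sequence of edges.} The image of $w_{n+1}$ in $\Theta_n$ is a walk from $x_n$ to $z_n$, so it crosses every edge $\varepsilon$ of $w_n$. Send $\varepsilon$ to the last edge of $w_{n+1}$ that maps onto $\varepsilon$. After that crossing, the walk must still cross all later edges of $w_n$. So we get a strictly increasing map from the edges of $w_n$ to those of $w_{n+1}$. Let $\Lambda$ be the direct limit of these linearly ordered sets. An element $\lambda\in\Lambda$ gives an edge $\lambda_n$ of $w_n$ for all large $n$, and $\lambda_{n+1}$ maps onto $\lambda_n$.

For an edge $\varepsilon$ of $\Theta_n$ lying over $p\to q$, put $q(\varepsilon)=q\in P_n$. Say that $\lambda,\mu\in\Lambda$ are \emph{apart} if $q(\lambda_n)$ and $q(\mu_n)$ have disjoint closures for some $n$, and hence for all larger $n$. Given $\lambda^1,\dots,\lambda^r\in\Lambda$, there is an element apart from all of them. To see this, take $n\ge7r$ such that all $\lambda^j_n$ are defined, and let $\delta$ be the distance from $x$ in $\Gamma_n$. Along $w_n$, the function $\delta$ takes all the values $0,\dots,n$. At some vertex of $w_n$, it therefore differs by at least $4$ from every $\delta(q(\lambda^j_n))$. If $\varepsilon$ is an edge of $w_n$ at that vertex, then $q(\varepsilon)$ has distance at least $3$ from every $q(\lambda^j_n)$, and so has no specialization in common with it.

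Thus $\Lambda$ contains infinitely many elements that are pairwise apart, and among them a strictly monotone sequence $\lambda^1,\lambda^2,\dots$. The remaining steps do not use that we chose last crossings. After exchanging $x$ with $z$ and $\alpha$ with $\alpha^{-1}$ in those steps if necessary, we may therefore assume that the sequence is increasing. Passing to a subtower, we may also assume that $\lambda^1_k,\dots,\lambda^{k+1}_k$ are defined, and that $q(\lambda^k_k)$ and $q(\lambda^{k+1}_k)$ have disjoint closures, for all $k$.

Let $e_k$ be the image of $\lambda^k_{k+1}$ in $\Gamma_{k+1}$. Let $U_k\subset X$ be the preimage of the complement of the closure of $q(\lambda^k_{k+1})$ in $P_{k+1}$. Then
\[
U_k\cup U_{k+1}=X ,
\]
and no edge at any level maps onto both $e_k$ and $e_{k+1}$.

\emph{Step 3: a tower of local systems.} Let $V_k$ be the local system of $\F_2$-vector spaces on $\Gamma_k$ whose fibre at $p$ has as a basis the vertices of $\Theta_k$ over $p$. We use the same name for its pullback to higher levels. For a vertex $c$ of $\Theta_{k+1}$, let $\bar c$ be its image in $\Theta_k$.

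Define a local system $M_m$ on $\Gamma_m$ with the fibres of $V_1\oplus\dots\oplus V_m$, and with the following transport. When an edge of $\Gamma_m$ is crossed, in either direction, each basis vector is transported as in its own $V_k$, except for one correction. Suppose that the edge maps onto $e_k$ with $k<m$. Let $c$ and $c'$ be the endpoints of $\lambda^k_{k+1}$ that correspond to the start and to the end of the crossing. Then
\[
\bar c\in V_k\quad\text{is sent to}\quad \bar c'+c'\in V_k\oplus V_{k+1}.
\]
The edge does not also map onto $e_{k+1}$, so crossing back sends $\bar c'+c'$ to $(\bar c+c)+c=\bar c$. The two crossings are thus mutually inverse, and $M_m$ is well defined. Discarding $V_{m+1}$ gives a map of local systems from $M_{m+1}$ to the pullback of $M_m$.

For a vertex $c$ of $w_m$, let $\xi_m(c)$ be the transport in $M_m$ of the basis vector $x_1\in V_1$ along $w_m$, from $x_m$ to $c$. We claim:
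\begin{equation}\label{eq:coefficient}
\text{if $m=1$, or if $c$ comes after $\lambda^{m-1}_m$, then $c\in V_m$ has coefficient $1$ in $\xi_m(c)$.}
\end{equation}
This is clear for $m=1$. Assume it for $m$, and follow the coefficient of $c$ in $\xi_{m+1}(c)$ as $c$ moves along $w_{m+1}$. It starts at $0$. It can change only on an edge that lies over $e_m$ and ends at an endpoint of $\lambda^m_{m+1}$. Since $\Theta_{m+1}\to\Gamma_{m+1}$ is a covering, that edge is $\lambda^m_{m+1}$ itself, which $w_{m+1}$ crosses exactly once. If this crossing starts at $c$, the change is the coefficient of $\bar c\in V_m$ in $\xi_{m+1}(c)$. Now $\bar c$ is an endpoint of $\lambda^m_m$, so it lies on $w_m$, and it comes after $\lambda^{m-1}_m$ if $m>1$. As $\Theta_m$ is a tree, $\xi_{m+1}(c)$ maps to $\xi_m(\bar c)$ in $M_m$. So the change is $1$, which proves \eqref{eq:coefficient}.

\emph{Step 4: the covering.} View $M_m$ as a countable covering graph, and put $Y_m=Y(M_m)$. These schemes form a tower in $\calK$. For $j>m$, the inclusion of the first $m$ summands into $M_j$ commutes with transport along every edge that does not map onto $e_m$. In particular, it does so over $U_m$. These inclusions give maps of \'etale sheaves
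\[
\sigma_m:Y_m|_{U_m}\longrightarrow\lim_jY_j ,
\]
and $\sigma_m$ factors through $\sigma_{m'}$ over $U_m\cap U_{m'}$ when $m<m'$. Let $Y$ be the union of their images. Each point of $X$ lies in infinitely many $U_m$. So every stalk of $Y$ is the corresponding fibre of $\bigoplus_{k\ge1}V_k$, and $Y\to Y_j$ is truncation on stalks.

We check that $Y\in\calK$. A strictly local $X$-scheme maps into infinitely many $U_m$, and on it $Y$ is the increasing union of the corresponding constant sheaves $Y_m$. So $Y$ is weakly constant. Two local sections of $Y$ agree exactly where their images in all the $Y_j$ agree, which is a closed set. So $Y$ is a separated geometric covering. It is covered by the schemes $Y_m|_{U_m}$, and hence is $\sigma$-compact and split over $z$. All its geometric fibres are countably infinite.

By naturality and Step 1, the element $\alpha_Y(x_1)\in Y_z$ has image $\xi_m(z_m)$ in $Y_m$. By \eqref{eq:coefficient}, its component in $V_m$ is non-zero for every $m$. This is impossible in a direct sum.
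\end{proof}

\subsection{Pinching a point}\label{ss:pinch}

It remains to convert a missing path into a missing loop. We do so with a double cover whose two sheets meet only over $z$.

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Every point of $T$ specializes to a closed point, so there is a closed point $z$ outside the chain component of $t$. Write $X=\Spec B$ for the scheme of \S\ref{ss:graphs}. Put
\[
K_z^0=\Q(s_U\mid z\in U),\qquad X'=\Spec\bigl(B\times_{K_z}K_z^0\bigr),\qquad \widetilde X=X'\otimes_\Q\Q(i).
\]
By Theorem \ref{thm:ferrand}(1), $X\to X'$ is a homeomorphism, and an isomorphism away from $z$. So a geometric point $x$ of $X'$ over $t$ is also one of $X$. We have $B\otimes_\Q\Q(i)=B\times B$ and $K_z^0\otimes_\Q\Q(i)=K_z$. Hence $\widetilde X$ consists of two copies $X_1,X_2$ of $X$, glued at $z$ through the non-trivial automorphism of $K_z/K^0_z$. It is therefore a connected finite \'etale double cover of $X'$, and $\widetilde X_x$ has one point in each $X_j$.

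Let $i_1,i_2,i_z$ be the closed immersions of $X_1$, $X_2$ and their intersection into $\widetilde X$. For $Y\in\calK$, define an \'etale sheaf on $\widetilde X$ by
\[
\widetilde Y=i_{1*}Y\times_{i_{z*}\underline{Y_z}}i_{2*}\underline{Y_z}.
\]
It is functorial in $Y$, and restricts to $Y$ on $X_1$ and to $\underline{Y_z}$ on $X_2$. It is weakly constant. Indeed, the preimages of $X_1$ and $X_2$ in a strictly local scheme cover it, and each is empty or is strictly local with the same closed point. It is separated and $\sigma$-compact, since this holds over each of the closed subschemes $X_j$, and its geometric fibres all have the same cardinality. These properties persist when $\widetilde Y$ is viewed over $X'$. So $\widetilde Y\in\Loc_{X'}$ by Lemma \ref{lem:sigma}(2).

The two fibres of $\widetilde Y_x\to\widetilde X_x$ are $Y_x$ and $Y_z$. An element of $\pi_1^\proet(X',x)$ exchanging the two points of $\widetilde X_x$ would thus give a bijection $Y_x\to Y_z$, natural in $Y\in\calK$. By Proposition \ref{prop:escape}, there is no such element.
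\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (1), any scheme $X$ as in (2) is firm, and its connected affine opens are chain-connected and cover it. So (2) follows from Proposition \ref{prop:loccov} and Theorem \ref{thm:positive}. Under (2), the group $\pi_1^\proet(X,x)$ is transitive on the fibre of each connected finite \'etale cover, which gives (3). Finally, assume (3). Then $T$ is firm by Theorem \ref{thm:firm}, so it has a basis of connected spectral open subsets. Each of them is chain-connected by Theorem \ref{thm:bad}. This is (1).
\end{proof}

\begin{example}\label{ex:nontame}
Apply Theorem \ref{thm:bad} to the space of Example \ref{ex:product}. That space has countably many quasi-compact opens, so $X'$ is the spectrum of a countable ring. It is firm and connected, so $\Loc_{X'}=\Cov_{X'}$ is an infinite Galois category. This category is not tame at $x$.
\end{example}

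\end{document}
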